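\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{warning}[theo]{Warning}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{eg}[theo]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Db}{\overline{\mathcal D}}
\newcommand{\MM}{\mathfrak M}
\newcommand{\f}{\mathrm f}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
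\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Perverse coherent extensions and two-term complexes]{Perverse coherent extensions on Calabi-Yau threefolds and two-term complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a toric Calabi-Yau threefold $Y$ and a suitable object $M\in \mathrm D^b\Coh(Y)^T$, Butson and Rap\v c\'ak describe the framed perverse coherent extensions of $M$ by representations of a framed quiver with potential. We give a short proof of this description. Their hypotheses force $M$ to be a two-term complex of vector bundles. The potential and the monad can then be written in closed form, and the equivalence of stacks follows from one comparison of $\Ext$ groups.

The statement needs a correction. The full stack of representations parameterizes extensions presented as twisted complexes. Extensions regarded as objects of the derived category are parameterized by the closed substack on which all cycles through the framing vertex vanish, and an example of rank two shows that this restriction cannot be dropped.
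\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Constructions of ADHM type describe moduli of sheaves by linear algebra, through a monad. The main theorem of Butson-Rap\v c\'ak \cite[Theorem A]{BR} is a general statement of this kind on toric Calabi-Yau threefolds. Our aim is to prove it by elementary homological algebra, and to correct it where necessary. The introduction has three parts:
\begin{itemize}
\item In Section \ref{motsec}, we describe the idea in an example and state the theorem.
\item In Section \ref{earliersec}, we compare the argument with earlier work.
\item In Section \ref{sumsec}, we list the contents of the remaining sections.
\end{itemize}

\subsection{Motivation from algebraic geometry}\label{motsec}
Take $Y=\C^3$ and $M=\OO_{\C^2}[1]$. The three dimensional ADHM quiver has loops $B_1,B_2,B_3$, framing arrows $I,J$, and potential
\[ B_3[B_1,B_2]+JB_3I . \]
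The first term depends only on $Y$. The second records the resolution $\OO\xrightarrow{z}\OO$ of $M$, with the loop $B_3$ substituted for the coordinate $z$.

The general case has the same form. Let $Y\to X$ be a toric Calabi-Yau resolution with fibres of dimension at most one, and let $(Q,W)$ be its quiver with potential. A \emph{perverse coherent extension} of $M$ is an iterated extension of copies of $M$ and compactly supported perverse coherent sheaves. A \emph{framing structure} $\f$ specifies an iterated extension $N$ of copies of $M$ alone. Under the hypotheses of \cite{BR}, Serre duality shows that $N$ is a two-term complex. Its differential is a matrix $\phi_\f$ of linear combinations of paths, and we put
\begin{equation}\label{intropot}
W^\f=W+J\phi_\f I .
\end{equation}
The monad $\K(V)$ of a representation $V$ is given by the three formulas in Equation \ref{diff}.

Two stacks of $\f$-framed extensions occur in \cite{BR}. They are identified there, and we need to keep them apart:
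\begin{itemize}
\item $\MM^\f_\tw(Y,M)$ parameterizes extensions \emph{presented as twisted complexes}, with component $\f$ between the copies of $M$. The potential and the monad of \emph{loc. cit.} are constructed on this stack. See Definition \ref{twdef}.
\item $\MM^\f(Y,M)$ parameterizes extensions \emph{as objects of the derived category}, with an isomorphism to $N$ after the compactly supported factors are forgotten. This is the modular description in \cite[\S4.6]{BR}. See Definition \ref{geodef}, which also treats the completion $\hat Y$ along the central fibre.
\end{itemize}

Let $\MM(Q^\f,W^\f)$ be the stack of representations of the framed quiver with potential. Let $\MM^0(Q^\f,W^\f)$ be the closed substack on which $JpI=0$ for every path $p$ in $Q$, trivial paths included. Let $\MM^\nil(Q^\f,W^\f)\subset \MM^0(Q^\f,W^\f)$ be the substack on which all sufficiently long paths act by zero.

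\begin{thmA}
Let $Y$ and $M$ be as in Section \ref{presec}, and let $\f$ be a framing structure for $M$.
\begin{enumerate}
\item There is an equivalence of algebraic stacks
\[ \MM(Q^\f,W^\f)\xrightarrow{\ \cong\ }\MM^\f_\tw(Y,M) , \]
where twisted complexes are taken in the minimal model of Proposition \ref{twprop}. The twisted complex corresponding to $V$ is $\K(V)$.
\item The functor $V\mapsto\K(V)$ defines an equivalence of algebraic stacks
\[ \MM^0(Q^\f,W^\f)\xrightarrow{\ \cong\ }\MM^\f(Y,M) . \]
\item On the completion, it defines an equivalence $\MM^\nil(Q^\f,W^\f)\xrightarrow{\ \cong\ }\MM^\f(\hat Y,M)$.
\end{enumerate}
\end{thmA}

\begin{warning}\label{warn}
Read literally, \cite[Theorem A]{BR} asserts that all of $\MM(Q^\f,W^\f)$ parameterizes framed objects of the derived category. We do not prove that assertion, because it is false. Example \ref{counter} disproves it for the ADHM quiver in rank two, even for representations that are nilpotent in the sense of \cite{BR}. Part (1) keeps the left side of the printed equivalence, and parts (2) and (3) keep the right side. If there are no arrows $J$, as for $M=\OO_Y[1]$, then $\MM^0=\MM$ and no correction is needed.
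\end{warning}

Our hypotheses are weaker than those of \cite{BR}. The quiver $Q^\f$ is canonical. The potential \eqref{intropot} depends on writing the entries of $\phi_\f$ as combinations of paths, just as the potential of \emph{loc. cit.} depends on a minimal $A_\infty$ model. Their Theorem B, on cohomological Hall algebras, concerns the quiver with potential alone, and we do not revisit it.

\subsection{Relation to earlier work}\label{earliersec}
The only earlier argument we know in this generality is that of \cite{BR}, to whom the problem and the notion of a framing structure are due. It uses Koszul duality for $A_\infty$ algebras, Nakayama functors, glued t-structures and moduli of objects in abelian categories. We use none of these. An $A_\infty$ structure appears only in Section \ref{twsec}, because part (1) is a statement about one. The proofs of parts (2) and (3) are independent of that section.

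Several ingredients are known. The case $M=\OO_Y[1]$ is due to Nagao-Nakajima \cite{NN}. Potentials of the shape \eqref{intropot} are standard in the physics of noncompact branes; see \cite{NYY} for divisors and \cite{GLY} for more general framings. Our monad pairs a representation with the tautological bundle through a bimodule complex, as in Kronheimer-Nakajima \cite{KN}. The bimodule complex is Ginzburg's \cite{Gin}, and the resulting functor is modelled on the localization of Ginzburg algebras obtained by deleting a vertex \cite[\S7]{Kel}. We make the framing vertex one dimensional following Crawley-Boevey \cite{CB}. The truncation arguments of Section \ref{modsec} are patterned on those for intermediate extensions in \cite{BBD}.

\subsection{Summary of results}\label{sumsec}
In Section \ref{presec}, we state the hypotheses and the published results about $Y$ that we use. In Section \ref{monadsec}, we construct the potential and the monad, and prove part (1) of Theorem A. In Section \ref{modsec}, we prove parts (2) and (3), and give the example promised in Warning \ref{warn}.

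\section{Preliminaries}\label{presec}

We work over $\C$, and define stacks on finitely generated commutative $\C$-algebras. Modules are left modules. An arrow $a$ goes from $s(a)$ to $t(a)$, and the path $ab$ means $b$ followed by $a$. The cyclic derivative of a cycle $c$ is $\partial_ac=\sum_{c=uaw}wu$. Every potential satisfies $\sum_a[a,\partial_aW]=0$, and the critical locus of its trace is cut out by the $\partial_aW$.

\subsection{Perverse coherent sheaves and non-commutative resolutions}
Let $X$ be an affine toric threefold with torus $T$ and fixed point $x$. As in \cite[\S3.2]{BR}, let $\pi:Y\to X$ be a projective toric Calabi-Yau resolution with $R\pi_*\OO_Y=\OO_X$ and fibres of dimension at most one, such that the components of $C=\pi^{-1}(x)$ have multiplicity one.

\begin{theo}[\cite{Br}, {\cite[\S3]{VdB}}]\label{tilt}
There is a tilting bundle $E=\bigoplus_iE_i$ on $Y$ whose summands are equivariant line bundles, with the following properties. Put $\Lambda=\End(E)^{\mathrm{op}}$. The equivalence $\RHom(E,-):\mathrm D^b\Coh(Y)\to \mathrm D^b(\Lambda\text{-mod})$ takes perverse coherent sheaves to modules, and takes $E_i$ to $\Lambda e_i$. The simple perverse coherent sheaves supported on $C$ go to one dimensional modules $F_i$, one for each idempotent $e_i$.
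\end{theo}

We use this equivalence without further mention. It persists after flat base change on $X$.

\subsection{Calabi-Yau structures and quivers with potential}
The algebra $\Lambda$ is a toric non-commutative crepant resolution of $X$. Bocklandt shows that every such algebra comes from a consistent dimer model, and Davison proves exactness of the bimodule complex for these models:

\begin{theo}[\cite{Boc1,Boc2}, {\cite[\S4]{Dav}}]\label{jac}
We have $\Lambda=\C Q/(\partial_aW)$, where $Q$ is a finite quiver with vertex idempotents $e_i$ and $T$-homogeneous arrows, and $W$ is a combination of cycles of length at least three. Moreover, Ginzburg's complex
\[ \bigoplus_i\Lambda e_i\otimes e_i\Lambda\to\bigoplus_a\Lambda e_{s(a)}\otimes e_{t(a)}\Lambda\to\bigoplus_a\Lambda e_{t(a)}\otimes e_{s(a)}\Lambda\to\bigoplus_i\Lambda e_i\otimes e_i\Lambda \]
is a resolution of the bimodule $\Lambda$.
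\end{theo}

The differentials are those of Equation \ref{diff} below, with $V=\Lambda$. This complex is self-dual, so for bimodules $\mathcal B$ there are natural isomorphisms
\begin{equation}\label{cy}
\Ext^k_{\Lambda^e}(\Lambda,\mathcal B)\cong\Tor_{3-k}^{\Lambda^e}(\Lambda,\mathcal B).
\end{equation}

\subsection{Hypotheses on the extending object}
We fix $M\in \mathrm D^b\Coh(Y)^T$ such that
\begin{enumerate}
\item[(H1)] $\Ext^k(M,F_i)=\Ext^k(F_i,M)=0$ for all $i$ and all $k\le0$, and
\item[(H2)] $\Ext^k(M,M)=0$ for all $k<0$.
\end{enumerate}
Both are among the hypotheses of \cite[\S4.1]{BR}. The other conditions imposed there and in \cite[\S4.6]{BR} will not be needed.

\section{Framed quivers with potential and monad presentations}\label{monadsec}

\subsection{Overview of Section \ref{monadsec}}
In Section \ref{quivsec}, we read off the framed quiver with potential from a resolution of $M$. In Section \ref{mondefsec}, we define the monad and compute the square of its differential. In Section \ref{twsec}, we recognize this computation as the Maurer-Cartan equation.

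\subsection{Two-term complexes and framing structures}\label{quivsec}

\begin{lemma}\label{twoterm}
The object $M$ is isomorphic to a complex
\[ P_1=\bigoplus_\beta\Lambda e_{j_\beta}\xrightarrow{\ \phi\ }P_0=\bigoplus_\alpha\Lambda e_{i_\alpha} \]
in degrees $-2,-1$. The sums are finite, and the entries $\phi_{\beta\alpha}\in e_{j_\beta}\Lambda e_{i_\alpha}$ lie in the ideal generated by the arrows.
\end{lemma}
\begin{proof}
Since $M$ is equivariant, it has a minimal graded projective resolution. The multiplicity of $\Lambda e_i$ in degree $-k$ is $\dim\Ext^k(M,F_i)$, which equals $\dim\Ext^{3-k}(F_i,M)$ by Serre duality. By (H1) this vanishes for $k\le0$ and for $k\ge3$.
\end{proof}

In particular $\Ext^k(M,M)=0$ for $k\geq2$, and we may choose maps $\phi^\mu:P_1\to P_0$ representing a basis of $\Ext^1(M,M)$. Lift the entries of $\phi$ and of the $\phi^\mu$ to $\C Q$, keeping the same notation.

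A framing structure of rank $r$ is an element $\f=\sum_\mu[\phi^\mu]\otimes\f_\mu$ of $\Ext^1(M,M)\otimes\End(\C^r)$. The Maurer-Cartan equation that \cite{BR} impose on $\f$ is vacuous, as $\Ext^2(M,M)=0$. The object determined by $\f$ is
\[ N=\big[P_1\otimes\C^r\xrightarrow{\ \phi_\f\ }P_0\otimes\C^r\big],\qquad \phi_\f=\phi\otimes1+\sum_\mu\phi^\mu\otimes\f_\mu . \]
As in \emph{loc. cit.}, in Section \ref{modsec} we take $\f$ such that $N$ is an iterated extension of copies of $M$. This holds, for example, if the $\f_\mu$ are strictly upper triangular. In the present section $\f$ is arbitrary.

\begin{defn}
The \emph{extended quiver} $Q_M$ is obtained from $Q$ by adding a vertex $\infty$, arrows $I_\alpha:\infty\to i_\alpha$ and $J_\beta:j_\beta\to\infty$, and loops $\ell_\mu$ at $\infty$. Its potential is
\[ W_M=W+\sum_{\alpha,\beta}J_\beta\,\phi_{\beta\alpha}I_\alpha+\sum_{\mu,\alpha,\beta}\ell_\mu J_\beta\,\phi^\mu_{\beta\alpha}I_\alpha . \]
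The \emph{framed quiver with potential} $(Q^\f,W^\f)$ is obtained by placing $\C^r$ at $\infty$ and substituting $\f_\mu$ for $\ell_\mu$.
\end{defn}

There may be infinitely many loops $\ell_\mu$. Each computation below involves only finitely many, and the others may be set to zero.

We split each framing arrow of $Q^\f$ into its $r$ components. Then $Q^\f$ is an ordinary finite quiver, with one arrow $I$ for each summand of $P_0\otimes\C^r$ and one arrow $J$ for each summand of $P_1\otimes\C^r$, and $W^\f$ is given by Equation \ref{intropot}. An $R$-point of $\MM(Q^\f,W^\f)$ is now a module $V$ over
\[ A=\C Q^\f/(\partial_aW^\f)\otimes R \]
which is finitely generated and projective over $R$ and has $V_\infty=R$. Isomorphisms are required to be the identity on $V_\infty$.

\subsection{Monad presentations}\label{mondefsec}
Let $(\tilde Q,\tilde W)$ be either $(Q_M,W_M)$ or $(Q^\f,W^\f)$. Write $p\mapsto\bar p$ for the homomorphism $\C\tilde Q\to\Lambda$ that kills $e_\infty$, and put $\Lambda e_\infty=0$. This homomorphism kills every $\partial_a\tilde W$.

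Let $V$ be any representation of $\tilde Q$, with no relations imposed. Define $\K(V)$, in degrees $-3,\dots,0$, to be
\[ \bigoplus_i\Lambda e_i\otimes V_i\to\bigoplus_a\Lambda e_{s(a)}\otimes V_{t(a)}\to\bigoplus_a\Lambda e_{t(a)}\otimes V_{s(a)}\to\bigoplus_i\Lambda e_i\otimes V_i , \]
where the sums run over the vertices and arrows of $\tilde Q$. To obtain vector bundles on $Y$, replace each $\Lambda e_i$ by $E_i$.

Denote the generators of the four terms, from left to right, by $[\omega|v]$, $[a^*|v]$, $[a|v]$ and $[v]$. For instance $[a|v]=e_{t(a)}\otimes v_{s(a)}$ for $v\in V$. For a path $p=a_n\cdots a_1$ put
\[ D(p|v)=\sum_{k=1}^n\overline{a_n\cdots a_{k+1}}\;[a_k\,|\,a_{k-1}\cdots a_1v] , \]
and extend linearly in $p$. The differential is the $\Lambda$-linear map given by
\begin{equation}\label{diff}
d[a|v]=\bar a[v]-[av],\qquad d[a^*|v]=D(\partial_a\tilde W|v),\qquad d[\omega|v]=\sum_a\big(\bar a[a^*|v]-[a^*|av]\big).
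\end{equation}

\begin{prop}\label{square}
We have
\[ d^2[a^*|v]=-[\partial_a\tilde W\,v]\qquad\text{and}\qquad d^2[\omega|v]=-\sum_a[a\,|\,\partial_a\tilde W\,v]. \]
In particular, for a representation $V$ of $Q^\f$, $\K(V)$ is a complex if and only if $V$ satisfies all the relations $\partial_aW^\f=0$.
\end{prop}
\begin{proof}
The definition of $D$ gives
\[ dD(p|v)=\bar p[v]-[pv]\qquad\text{and}\qquad D(pq|v)=\bar pD(q|v)+D(p|qv). \]
The first identity with $p=\partial_a\tilde W$ proves the first formula. The second identity gives
\[ 0=D\Big(\sum_a[a,\partial_a\tilde W]\,\Big|\,v\Big)=\sum_a\Big(\bar aD(\partial_a\tilde W|v)+[a|\partial_a\tilde Wv]-D(\partial_a\tilde W|av)\Big), \]
which is the second formula. The first formula detects the relation $\partial_aW^\f$ when $s(a)\ne\infty$, and the second detects it when $t(a)\neq\infty$. Every arrow of $Q^\f$ satisfies one of these conditions.
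\end{proof}

\subsection{Comparison with twisted objects}\label{twsec}
Let $K_i=\K(F_i)$, which is the minimal resolution of $F_i$ by Theorem \ref{jac}, and let $K_\infty=[P_1\to P_0]$. Let $\mathcal E$ be the DG algebra of endomorphisms of $K_\infty\oplus\bigoplus_iK_i$. We write $d_0$ for the differential of this complex and $\partial$ for that of $\mathcal E$. The cohomology $\Sigma$ of $\mathcal E$ is the $\Ext$ algebra of $M\oplus\bigoplus_iF_i$.

A \emph{minimal model} consists of an $A_\infty$ structure $(m_n)_{n\ge2}$ on $\Sigma$ and an $A_\infty$ morphism $(\theta_n):\Sigma\to\mathcal E$, where $\theta_1$ chooses representative cocycles. The equations for a morphism read
\begin{equation}\label{kad}
\theta_1m_n=\partial\theta_n+U_n,\qquad U_n=\sum_{0<k<n}\pm\,\theta_k\cdot\theta_{n-k}+\sum_{1<j<n}\pm\,\theta_{n-j+1}(\dots,m_j(\dots),\dots).
\end{equation}
We use the sign convention in which the first sum has no signs on inputs of degree one. Kadeishvili's construction \cite{Kad} is the following. Choose any $\theta_1$. If Equation \ref{kad} holds in arities less than $n$, then $U_n$ takes values in cocycles. Put $m_n=[U_n]$, and take any solution $\theta_n$. Every sequence of such choices gives a minimal model.

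\begin{defn}\label{twdef}
Put $V_\infty=\C^r$. The stack $\MM^\f_\tw(Y,M)$ parameterizes finite dimensional vector spaces $V_i$, indexed by the vertices of $Q$, together with an element
\[ \delta\in\bigoplus_{i,j}\Ext^1(K_i,K_j)\otimes\Hom(V_i,V_j)\qquad\text{such that}\qquad\delta_{\infty\infty}=\f,\quad\sum_nm_n(\delta,\dots,\delta)=0 . \]
Here $i,j$ range over the vertices of $Q_M$. The corresponding twisted complex is
\begin{equation}\label{twcx}
\Big(\bigoplus_iK_i\otimes V_i,\ \ d_0+\sum_{n\ge1}\theta_n(\delta,\dots,\delta)\Big).
\end{equation}
\end{defn}

This is the stack denoted $\MM^\f(Q_M,R_M)$ in \cite[\S4.6]{BR}. Equation \ref{twcx} is the monad formula of \cite[Theorem A]{BR}, where the role of $\theta_n$ is played by $K(\rho_{n+1}(\,\cdot\,,\dots)^N)$. The model is left unspecified there. We now choose one in which all the sums are finite, and this proves part (1) of Theorem A.

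\begin{prop}\label{twprop}
There are a minimal model and a basis $(b_a)$ of $\Sigma^1$ indexed by the arrows of $Q_M$, both independent of $\f$, with the following property. For a representation $V$ of $Q_M$, put $\delta=\sum_ab_a\otimes a_V$. Then the twisted complex \eqref{twcx} is $\K(V)$, and the Maurer-Cartan equation for $\delta$ is the system $\partial_aW_M=0$, where $a$ runs over the arrows other than the $\ell_\mu$.
\end{prop}
\begin{proof}
As a graded module, $\K(V)=\bigoplus_iK_i\otimes V_i$. Collecting terms in Equation \ref{diff}, write
\[ d=d_0+\sum_p\theta_p\otimes p_V,\qquad\theta_p\in\mathcal E^1, \]
where $p$ runs over the paths of positive length in $Q_M$. Write $[\omega],[a^*],[a],[\ ]$ for the generators of the $K_i$. Apart from components from degree $-2$ to degree $-1$, the only components of the $\theta_p$ are
\[ \theta_a:\quad[a]\mapsto-[\ ],\quad[\omega]\mapsto-[a^*]\qquad\text{for arrows $a$.} \]
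For $a\neq\ell_\mu$ define $\eta_a:K_{t(a)}\to K_{s(a)}$ of degree two, and for $i\ne\infty$ define $\nu_i:K_i\to K_i$ of degree three, by
\[ \eta_a:\quad[a^*]\mapsto-[\ ],\quad[\omega]\mapsto-[a],\qquad\qquad\nu_i:\quad[\omega]\mapsto[\ ] . \]
These are cocycles. The only identity to check is $d_0\eta_a[\omega]=-\bar a[\ ]=\eta_ad_0[\omega]$.

Proposition \ref{square} says that $d^2=\sum_a\eta_a\otimes\partial_aW_M$. Take $V$ to be the path algebra and compare coefficients of $p$. If $c_a(p)$ denotes the coefficient of $p$ in $\partial_aW_M$, we obtain
\begin{equation}\label{coeff}
\partial\theta_p+\sum_{p=p'p''}\theta_{p'}\theta_{p''}=\sum_ac_a(p)\,\eta_a .
\end{equation}
All terms of $W_M$ have length at least three, so each $\theta_a$ is a cocycle. Let $b_a$ be its class.

The classes $b_a,[\eta_a],[\nu_i]$ form a basis of $\Sigma^{>0}$. For $\Ext^{>0}(M,M)$ this holds because $\theta_{\ell_\mu}=\phi^\mu$. The remaining cocycles have linearly independent constant terms, while coboundaries have no constant terms by minimality. Their number is correct, because $\dim\Ext^k(K_j,F_i)=\dim\Ext^{3-k}(F_i,K_j)$ is the multiplicity of $\Lambda e_i$ in $K_j^{-k}$.

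Run Kadeishvili's construction with these representatives. For $n\ge2$, prescribe
\[ \theta_n(b_{a_n},\dots,b_{a_1})=\theta_{a_n\cdots a_1}, \]
and let $\theta_n$ vanish on all other tuples of basis elements of $\Sigma^{>0}$. We check that this is an allowed choice at each step. On inputs of positive degree the second sum in $U_n$ vanishes, because $m_j$ then has output of degree at least two. If all inputs have degree one, Equation \ref{kad} is Equation \ref{coeff}, with
\[ m_n(b_{a_n},\dots,b_{a_1})=\sum_ac_a(a_n\cdots a_1)[\eta_a]. \]
Otherwise $U_n$ has degree at least three, and its only possibly nonzero terms are products $\theta_p\eta_a$ and $\eta_a\theta_p$. Each such product is zero or some $\nu_i$. So $U_n$ lies in the image of $\theta_1$, and $\theta_n=0$ solves Equation \ref{kad}.

In the resulting model the differential of \eqref{twcx} is $d$, and $\sum_nm_n(\delta,\dots,\delta)=\sum_a[\eta_a]\otimes(\partial_aW_M)_V$.
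\end{proof}

\section{Moduli spaces of framed perverse coherent extensions}\label{modsec}

\subsection{Overview of Section \ref{modsec}}
In Section \ref{framesec}, we define $\MM^\f(Y,M)$ and the morphism to it given by the monad. In Section \ref{extsec}, we show that $\K$ preserves $\Hom$ and $\Ext^1$ out of compactly supported objects. In Section \ref{proofsec}, we deduce parts (2) and (3) of Theorem A. Section \ref{egsec} contains examples.

\subsection{Framings}\label{framesec}
Fix a finitely generated commutative $\C$-algebra $R$, and denote base change to $R$ by a subscript. Call a $\Lambda_R$-module \emph{small} if it is finitely generated over $R$, and call a complex small if its total cohomology is small. Small complexes correspond to objects of $\D=\mathrm D^b\Coh(Y_R)$ whose support is proper over $R$.

To forget compactly supported factors is to pass to the Verdier quotient $\Db$ of $\D$ by the small complexes. The quotient of $\D$ by the complexes supported on a closed subset $Z$ is $\mathrm D^b\Coh(Y_R\setminus Z)$ \cite[\S2]{Orl}. So a morphism in $\Db$ is the germ of a morphism defined outside a closed subset proper over $R$. In particular, such morphisms between perfect complexes can be pulled back along any $R\to R'$.

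\begin{defn}\label{geodef}
An $R$-point of $\MM^\f(Y,M)$ is a pair $(H,\sigma)$, where
\begin{itemize}
\item $H$ is a perfect complex on $Y_R$ whose derived fibre at each closed point of $\Spec R$ is a perverse coherent extension of $M$, and
\item $\sigma:N_R\to H$ is an isomorphism in $\Db$, called the \emph{framing}.
\end{itemize}
Morphisms are isomorphisms in $\D$ that preserve the framings. The stack $\MM^\f(\hat Y,M)$ is defined in the same way on $\hat Y=Y\times_X\Spec\hat\OO_{X,x}$, with framings defined on the complement of $C\times\Spec R$.
\end{defn}

By Proposition \ref{square}, $\K$ is an exact functor from $A$-modules to complexes of $\Lambda_R$-modules. It therefore takes short exact sequences to triangles. It has three further properties:
\begin{itemize}
\item The $A$-modules $G$ with $G_\infty=0$ are the $\Lambda_R$-modules. For these, $\K(G)\to G$ is a quasi-isomorphism by Theorem \ref{jac}, and we identify the two.
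\item If $R_\infty$ denotes $R$ placed at the vertex $\infty$, then $\K(R_\infty)=N_R$ by Equation \ref{diff}.
\item If $V^-\subset V$ is the submodule generated by $V_\infty$, then $H^0\K(V)=\Lambda_R\otimes_AV=V/V^-$.
\end{itemize}

A \emph{framed module} is an $A$-module $V$, finitely generated over $R$, with $V_\infty=R$ and $JpI=0$ for all paths $p$ in $Q$. A \emph{framed morphism} is a homomorphism that is the identity at $\infty$. The $R$-points of $\MM^0(Q^\f,W^\f)$ are the framed modules that are flat over $R$.

The equations $JpI=0$ say exactly that the projection $V^-\to R_\infty$ is a homomorphism. A framed module thus comes with maps
\begin{equation}\label{roof}
R_\infty\twoheadleftarrow V^-\hookrightarrow V
\end{equation}
whose kernel and cokernel are small. Hence $\K(V)$ is an iterated extension of $N_R$ and two small modules. Applying $\K$ to \eqref{roof} gives a framing $\sigma_V:N_R\to\K(V)$, and framed morphisms preserve these framings.

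If $V$ is flat, then $\K(V)$ is perfect and its formation commutes with base change, so its fibres are perverse coherent extensions of $M$. The framing also commutes with base change, because $V^-\otimes_RR'\to(V\otimes_RR')^-$ is compatible with both maps in \eqref{roof}. We have defined a morphism
\begin{equation}\label{mor}
\MM^0(Q^\f,W^\f)\to\MM^\f(Y,M),\qquad V\mapsto(\K(V),\sigma_V).
\end{equation}

\subsection{Extensions by compactly supported objects}\label{extsec}

\begin{lemma}\label{dual}
Let $G$ be a small module and $B$ an $R$-module. Then $\Ext^k_{\Lambda_R}(G,\Lambda e_i\otimes B)=0$ for $k<3$. If $B$ is injective, this group also vanishes for $k>3$, and for $k=3$ it is $\Hom_R(G_i,B)$, naturally in $\Lambda e_i$ and $B$.
\end{lemma}
\begin{proof}
Suppose $B$ is injective. Since $R$ is noetherian, $\Lambda e_i\otimes B$ is injective over $R$, so the resolution $\K(G)$ computes the $\Ext$ groups. By Equation \ref{cy},
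\[ \Ext^k_{\Lambda_R}(G,\Lambda e_i\otimes B)=\Ext^k_{\Lambda^e}\big(\Lambda,\Lambda e_i\otimes\Hom_R(G,B)\big)=\Tor^\Lambda_{3-k}\big(\Hom_R(G,B),\Lambda e_i\big). \]
This proves the claims for injective $B$. For general $B$, take an injective resolution.
\end{proof}

\begin{corollary}\label{vanish}
Let $H$ be either $\K(V)$ for an $A$-module $V$, or the complex underlying an $R$-point of $\MM^\f(Y,M)$. Then $H$ has no cohomology in positive degrees, and $\Hom(L,H)=0$ for every small complex $L\in\D^{\le-1}$.
\end{corollary}
\begin{proof}
The terms of $\K(V)$ lie in degrees $[-3,0]$, so the first case follows from Lemma \ref{dual}.

In the second case put $H^\vee=\RHom_{\Lambda_R}(H,\Lambda_R)$. Each fibre of $H$ is a complex of projectives in degrees $[-3,0]$, being an iterated extension of such complexes. Because of the framing, the cohomology of $H$ in degrees $>0$ and that of $H^\vee$ in degrees $>3$ are finitely generated over $R$. Top cohomology commutes with passing to fibres, so these groups vanish by Nakayama's lemma. Thus $H\in\D^{\le0}$, and $H$ is represented by a bounded complex of projectives in degrees $\ge-3$. Lemma \ref{dual} applies again.
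\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
For a small module $G$ and any $A$-module $V$, the functor $\K$ induces bijections
\[ \Hom_A(G,V)\to\Hom(G,\K(V))\qquad\text{and}\qquad\Ext^1_A(G,V)\to\Hom(G,\K(V)[1]). \]
\end{lemma}
\begin{proof}
Put $\Phi^k(V)=\Hom(G,\K(V)[k])$. These functors have long exact sequences, and $\Phi^{-1}=0$ by Corollary \ref{vanish}, so $\Phi^0$ is left exact.

Suppose first that $V$ is an injective $A$-module. It is then injective over $R$, since $A$ is free over $R$. Applying Lemma \ref{dual} to each term of $\K(V)$ shows that $\Phi^\bullet(V)$ is the cohomology of a complex which begins, in degree zero, with
\[ \bigoplus_i\Hom_R(G_i,V_i)\to\bigoplus_a\Hom_R(G_{s(a)},V_{t(a)})\to\bigoplus_b\Hom_R(G_{t(b)},V_{s(b)}). \]
By Equation \ref{diff}, the differentials are
\[ (dh)_a=ha-ah,\qquad(d\xi)_b=\sum_a\sum_{\partial_aW^\f=ubw}w\,\xi_a\,u=\sum_a\sum_{\partial_bW^\f=wau}w\,\xi_a\,u , \]
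where terms are counted with their coefficients. The last equality holds because both sums run over the ways of writing a cycle of $W^\f$, up to rotation, as $aubw$.

Thus $\Phi^0(V)\cong\Hom_A(G,V)$, naturally in $V$. Moreover, $d\xi=0$ says that the matrices $\left(\begin{smallmatrix}a&\xi_a\\0&a\end{smallmatrix}\right)$ satisfy the relations of $A$ on $V\oplus G$. The resulting extension splits because $V$ is injective, so $\xi$ is a coboundary. Hence $\Phi^1(V)=0$.

Left exact functors that agree on injectives are isomorphic, so $\Phi^0\cong\Hom_A(G,-)$. By Yoneda's lemma, the map $\Hom_A(G,-)\to\Phi^0$ induced by $\K$ is then composition with an endomorphism of $G$. This map is bijective on $\Lambda_R$-modules, where $\K$ is the identity, so the endomorphism is invertible. This gives the first bijection.

For the second, embed $V$ in an injective module $V'$. Then $\Ext^1_A(G,V)$ and $\Phi^1(V)$ are both the cokernel of $\Hom_A(G,V')\to\Hom_A(G,V'/V)$, compatibly with $\K$.
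\end{proof}

\subsection{The equivalence of stacks}\label{proofsec}
We use one standard property of truncations. If $H\in\D^{\le-1}$, then every map from $H$ to a small complex $L$ factors through $\tau_{\le-1}L$. For such $H$, this has two consequences:
\begin{enumerate}
\item[(T1)] A morphism out of $H$ that vanishes in $\Db$ factors through a small complex in $\D^{\le-1}$.
\item[(T2)] A morphism $H\to H''$ in $\Db$ is represented by a roof $H\xleftarrow{s}H'\to H''$ in which the cone of $s$ is small and lies in $\D^{\le-1}$.
\end{enumerate}

\begin{prop}\label{ff}
Let $V,V'$ be framed modules. Every morphism $h:\K(V)\to\K(V')$ in $\D$ that preserves the framings is $\K(g)$ for a unique framed morphism $g$.
\end{prop}
\begin{proof}
Let $U\subset V\oplus V'$ be generated by $(1,1)\in V_\infty\oplus V'_\infty$. This is a framed module, and its projections $u:U\to V$ and $u':U\to V'$ are framed morphisms. So $h\K(u)-\K(u')$ vanishes in $\Db$. Since $U=U^-$, we have $\K(U)\in\D^{\le-1}$. Now (T1) and Corollary \ref{vanish} give
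\[ h\K(u)=\K(u')\quad\text{in }\D . \]
The module $\ker u$ is small, and $\K(u')$ vanishes on it. By Lemma \ref{key} so does $u'$, and hence $\ker u=0$.

Put $G=V/u(U)$, a small module. We claim that $\Hom(\K(U)[1],\K(V'))=0$. Both $\K(U)$ and $\K(V')$ are iterated extensions of small modules and $N_R$. There are no negative $\Ext$ groups between these, by Corollary \ref{vanish}, by (H2), and because $N_R\in\D^{\le-1}$. This proves the claim.

Therefore $\K$ gives a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
0\to\Hom_A(G,V')&\to&\Hom_A(V,V')&\to&\Hom_A(U,V')&\to&\Ext^1_A(G,V')\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
0\to\Hom(G,\K V')&\to&\Hom(\K V,\K V')&\to&\Hom(\K U,\K V')&\to&\Hom(G,\K V'[1]).
\end{array}
\]
The outer vertical maps are bijective by Lemma \ref{key}. Since $h$ extends $\K(u')$, a diagram chase gives a unique $g:V\to V'$ with $gu=u'$ and $\K(g)=h$. The condition $gu=u'$ says exactly that $g$ is framed.
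\end{proof}

\begin{prop}\label{es}
Every $R$-point $(H,\sigma)$ of $\MM^\f(Y,M)$ is isomorphic to $(\K(V),\sigma_V)$ for a framed module $V$ that is flat over $R$.
\end{prop}
\begin{proof}
\emph{Step 1: a monad mapping to $H$.} By (T2), represent $\sigma$ by a roof $N_R\xleftarrow{s}N'\xrightarrow{t}H$, where $L=\operatorname{cone}(s)$ is small and lies in $\D^{\le-1}$. Put $G=H^{-1}L$, and let $N''$ be the fibre of the composite $\iota:N_R\to L\to G[1]$. The octahedral axiom factors $s$ through $N''$ and gives a triangle
\[ (\tau_{\le-2}L)[-1]\to N'\to N'' . \]
By Corollary \ref{vanish}, $t$ also factors through $N''$.

Since $N_R$ is a two-term complex of projectives, $\iota$ is a collection $I$ of vectors in $G$ with $\phi_\f I=0$. Together with $J=0$, these make $V'=G\oplus R_\infty$ into a framed module. By Equation \ref{diff}, the connecting map of the triangle $G\to\K(V')\to N_R$ is $\pm\iota$. So $N''\cong\K(V')$ over $N_R$, and we obtain a map $t':\K(V')\to H$ preserving the framings.

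\emph{Step 2: making the cone a module.} The cone $L'$ of $t'$ is small. By Corollary \ref{vanish} for $H$ and for $\K(V')$, it lies in $\D^{\le0}$ and receives no nonzero map from $\tau_{\le-2}L'$. Its only cohomology modules are therefore $G'=H^{-1}L'$ and $G''=H^0L'$.

By Lemma \ref{key}, the composite $G'\to L'[-1]\to\K(V')$ is $\K(j)$ for a homomorphism $j:G'\to V'$. The map $\ker j\to L'[-1]$ then lifts to $H[-1]$, so it is zero by Corollary \ref{vanish}. Thus $j$ is injective. Put $V''=V'/j(G')$. The octahedral axiom factors $t'$ through $\K(V'')$ and gives a triangle
\[ \K(V'')\to H\to G''\to\K(V'')[1] . \]

\emph{Step 3: realizing the extension.} By Lemma \ref{key}, the last map comes from an exact sequence $0\to V''\to V\to G''\to0$ of $A$-modules. The module $V$ is framed, since $V^-\subset V''$. Comparing triangles gives an isomorphism $\K(V)\cong H$ compatible with the maps from $\K(V'')$, and hence with the framings.

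\emph{Step 4: flatness.} Let $\kappa=\C$ be the residue field at a closed point of $\Spec R$, and put $H_\kappa=H\otimes^{\mathbf L}_R\kappa$. Being exact, $\K$ extends to complexes, and $\K(V\otimes_R^{\mathbf L}\kappa)=H_\kappa$. Put $\Gamma=\K(\tau_{\le-1}(V\otimes^{\mathbf L}_R\kappa))$. In the derived category of $\Lambda$ there is a triangle
\[ \K(V\otimes_R\kappa)[-1]\to\Gamma\to H_\kappa . \]
For $n>0$ the module $\Tor_n^R(V,\kappa)$ vanishes at $\infty$, because $V_\infty=R$. So $\Gamma$ has cohomology $\Tor_n^R(V,\kappa)$ in degree $-n$ for $n>0$, and no other cohomology. The triangle shows that $\Gamma$ is bounded, so it is small.

By Corollary \ref{vanish} over $\C$, there are no nonzero maps from $\Gamma$ to either outer term of the triangle. Hence $\Hom(\Gamma,\Gamma)=0$, and $\Gamma=0$. Thus $\Tor_1^R(V,\kappa)=0$ at every closed point, and $V$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem A]
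Part (1) follows from Proposition \ref{twprop} by substituting $\f_\mu$ for $\ell_\mu$.

By Propositions \ref{ff} and \ref{es}, the morphism \eqref{mor} is an equivalence on $R$-points for every $R$. Its source is a disjoint union of quotients of affine schemes by products of general linear groups, so both stacks are algebraic. This proves (2).

For (3), apply $\hat\OO_{X,x}\otimes_{\OO(X)}-$ to $\Lambda$ and to $\K$. Call a module small if it is finitely generated over $R$ and killed by a power of the maximal ideal of $x$, or equivalently by all sufficiently long paths. These modules are the same before and after completion. By flat base change, so are the $\Ext$ groups out of them, and Lemmas \ref{dual} and \ref{key} remain valid. All long paths act by zero on a framed module exactly when the kernel and cokernel in \eqref{roof} are small in the new sense. For this class of framed modules, the proofs of Corollary \ref{vanish} and Propositions \ref{ff} and \ref{es} apply word for word.
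\end{proof}

\begin{rmk}
Passing to $\Db$ loses no information about iterated extensions of $M$. Such an object $N'$ is a complex of projectives in degrees $-2,-1$, so Lemma \ref{dual} gives $\Hom(L,N')=0$ for all small $L\in\D^{\le0}$. By (T1) and (T2), the functor $\D\to\Db$ is fully faithful on these objects. A framing in the sense of Definition \ref{geodef} is therefore an isomorphism between $N$ and the iterated extension of $M$ underlying $H$, as \cite[\S4.6]{BR} requires.
\end{rmk}

\subsection{Examples}\label{egsec}

\begin{eg}
For $M=\OO_Y[1]$ we have $P_1=0$. There are no arrows $J$, the potential is $W$, and we recover the quiver of \cite{NN}.

For $Y=\C^3$ and $M=\OO_{\C^2}[1]$, a constant nilpotent Higgs field $A_\f$ gives $\phi_\f=z-A_\f$. The potential is $B_3[B_1,B_2]+JB_3I-A_\f JI$, as in \cite[\S4.7]{BR}.
\end{eg}

\begin{eg}\label{counter}
We show that $\MM^0$ cannot be replaced by $\MM$ in part (2). Take $Y=\Spec\C[x,y,z]$, $M=\OO_{\{z=0\}}[1]$, $r=2$ and $\f=0$. Then all the hypotheses of \cite{BR} hold, and
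\[ W^\f=B_3[B_1,B_2]+J_1B_3I_1+J_2B_3I_2 . \]
For $\lambda\in\C^\times$, let $V_\lambda$ be the representation on a line $\C v$ with
\[ B_1=B_2=B_3=0,\qquad(I_1,I_2)=(1,0),\qquad(J_1,J_2)=(0,\lambda). \]
The relations hold, since $I_1J_1+I_2J_2=0$. The $V_\lambda$ are pairwise non-isomorphic, since $J_2I_1=\lambda$. Every path of length three acts by zero on the corresponding representation of $Q_M$, so it is nilpotent in the sense of \cite[\S4.5]{BR}.

Write $\mathsf b_k=[B_k|v]$, $\mathsf b_k^*=[B_k^*|v]$, $\mathsf i_k=[I_k|1]$ and $\mathsf j_k^*=[J_k^*|1]$. Equation \ref{diff} gives
\begin{gather*}
d\mathsf b_1=x[v],\qquad d\mathsf b_2=y[v],\qquad d\mathsf b_3=z[v],\qquad d\mathsf i_1=-[v],\qquad d\mathsf i_2=0,\\
d\mathsf b_1^*=y\mathsf b_3-z\mathsf b_2,\qquad d\mathsf b_2^*=z\mathsf b_1-x\mathsf b_3,\qquad d\mathsf b_3^*=x\mathsf b_2-y\mathsf b_1+\lambda\mathsf i_2,\\
d\mathsf j_1^*=z\mathsf i_1+\mathsf b_3,\qquad d\mathsf j_2^*=z\mathsf i_2,\qquad d[\omega|v]=x\mathsf b_1^*+y\mathsf b_2^*+z\mathsf b_3^*-\lambda\mathsf j_2^* .
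\end{gather*}
The elements $\mathsf b_1+x\mathsf i_1$ and $\mathsf b_2+y\mathsf i_1$ are cycles, and
\[ d(\mathsf b_2^*+x\mathsf j_1^*)=z(\mathsf b_1+x\mathsf i_1),\qquad d(y\mathsf j_1^*-\mathsf b_1^*)=z(\mathsf b_2+y\mathsf i_1). \]
These four elements span a subcomplex isomorphic to $M^{\oplus2}$. The quotient is contractible, because its generators cancel in the pairs $(\mathsf i_1,[v])$, $(\mathsf j_1^*,\mathsf b_3)$, $(\mathsf b_3^*,\mathsf i_2)$ and $([\omega|v],\mathsf j_2^*)$. Hence
\[ \K(V_\lambda)\cong M^{\oplus2}\qquad\text{for every }\lambda\neq0, \]
and this is also the monad of the representation of dimension zero.

Now suppose the underlying iterated extension of $M$ is defined in any way that is functorial for isomorphisms and is the identity on iterated extensions of $M$. Then any two framed objects with underlying complex $M^{\oplus2}$ are isomorphic. So the monad functor on $\MM(Q^\f,W^\f)$ is not injective on isomorphism classes, on $Y$ or on $\hat Y$.

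The same computation contradicts the unframed equivalence of \cite[\S4.5]{BR}, which is the step that identifies $\MM^\f_\tw(Y,M)$ with $\MM^\f(Y,M)$ there. Geometrically, the $V_\lambda$ are distinct framed instanton bundles of charge one on $\mathbb P^2$, and all of them become trivial on $\C^2$.
\end{eg}

\end{document}
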